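\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\mathcal{B}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\Samp}{\mathrm{Samp}}
\newcommand{\Red}{\mathsf{R}}
\DeclareMathOperator{\poly}{poly}

\title{Weighted Pseudorandom Generators for Read-Once Branching Programs
via Taylor Truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cheng and Wu constructed an explicit weighted pseudorandom generator with error
$\eps$ for read-once branching programs of width $w$ and length $n\ge\log w$,
with seed length
\[
O\!\left(\tfrac{\log n\log(nw)}{\max\{1,\log\log w-\log\log n\}}
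+\log w\left(\log\log\log w-\log\log\max\left\{2,\tfrac{\log w}{\log(n/\eps)}\right\}\right)
+\log\tfrac1\eps\right).
\]
We give a short proof of this theorem in its full range of parameters. The only
outside result it uses is a standard averaging sampler.

The generator repeats one operation: cut the program into blocks, leave a few
blocks truly random, and fill the others pseudorandomly. The weights are signed
binomial coefficients, obtained by truncating a univariate polynomial. The proof
needs no Richardson iteration, no alphabet reduction and no separate stage for
small errors, and one choice of parameters covers all regimes. It also gives
weights bounded by $\poly(n/\eps)$, and it handles the alphabet $\bits^s$ with
$s$ additional seed bits.
\end{abstract}

\section{Introduction.}

On a fixed input, a space-bounded randomized algorithm processes its random bits
as a read-once branching program. Black-box derandomization asks for a small set
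of strings from which the acceptance probability of every such program can be
estimated.

\begin{definition}[ROBP]
A read-once branching program $f$ of length $n$ and width $w$ over $\bits^s$ has
layers $V_0,\dots,V_n$ of $w$ nodes each, a start node in $V_0$, and a set of
accept nodes in $V_n$. Each node $v\in V_{j-1}$ and symbol $z\in\bits^s$
determine a successor $v[z]\in V_j$. We set $f(z_1,\dots,z_n)=1$ if these symbols
lead from the start node to an accept node, and $f(z_1,\dots,z_n)=0$ otherwise.
The class of these programs is $\B_{(n,s,w)}$.
\end{definition}

For $s=1$, Nisan's generator \cite{Nis92} fools this class with error $\eps$
using $O(\log n\log(nw/\eps))$ random bits. Nisan and Zuckerman \cite{NZ96} need
only $O(\log w)$ bits when $n=\poly\log w$ and $\eps=2^{-\log^{0.99}w}$. Armoni
\cite{Arm98} interpolates between the two. The advantage over Nisan's generator
disappears once $\eps\le 1/w$.

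\subsection{Weighted pseudorandom generators.}

Braverman, Cohen and Garg \cite{BCG20} discovered that small error is cheaper
when the seeds carry signed weights.

\begin{definition}[WPRG and PRG]
A pair $G:\bits^d\to(\bits^s)^n$, $\sigma:\bits^d\to\mathbb{R}$ is an
$\eps$-WPRG for $\B_{(n,s,w)}$ with seed length $d$ if every $f$ in the class
satisfies
\[
\left|\E f-\E_{x\in\bits^d}\big[\sigma(x)f(G(x))\big]\right|\le\eps .
\]
Its weight is $\max_x|\sigma(x)|$. If $\sigma\equiv1$, then $G$ is an
$\eps$-PRG. Explicit means computable in space $O(d)$ and time $\poly(d,n)$.
\end{definition}

Chattopadhyay and Liao \cite{CL20} improved and simplified the first
construction. Later constructions \cite{CDRST21,PV21} reduce the error of a given
PRG by Richardson iteration, following \cite{AKMPSV20}. Hoza \cite{Hoz21}
combined this with samplers to reach seed length $O(\log n\log(nw)+\log(1/\eps))$.

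\subsection{WPRG for short-wide standard ROBPs.}

Our subject is the main theorem of Cheng and Wu, which keeps most of Armoni's
advantage at small error. Their further results on permutation and regular
programs are not treated here. We assume $w\ge4$ so that the iterated logarithms
are defined and nonnegative. Narrower programs can be padded to width $4$.

\begin{theorem}[{\cite[Theorem 1.5]{CW26}}]\label{thm:main}
Let $n\ge\log w$ and $\eps\in(0,1)$. Then $\B_{(n,1,w)}$ has an explicit
$\eps$-WPRG with seed length
\[
O\!\left(\tfrac{\log n\log(nw)}{\max\{1,\log\log w-\log\log n\}}
+\log w\left(\log\log\log w-\log\log\max\left\{2,\tfrac{\log w}{\log(n/\eps)}\right\}\right)
+\log\tfrac1\eps\right).
\]
\end{theorem}

Cheng and Wu give two proofs. Table~\ref{tab:compare} compares them with the
present one.

\begin{table}[ht]
\centering\small
\begin{tabular}{l|c|c|c}
 & \cite[Section 3]{CW26} & \cite[Appendix F]{CW26} & This paper\\
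\hline
Error reduction & Richardson iteration & Richardson iteration & Taylor truncation\\
Length-reduction settings & two & three & one\\
Alphabet reductions & yes & no & no\\
Errors below $1/\poly(w)$ & extra sampler stage & separate case & same argument\\
Imported results & PRG, extractor, sampler & PRG of \cite{CT25} & sampler
\end{tabular}
\caption{Ingredients of three proofs of Theorem~\ref{thm:main}.}
\label{tab:compare}
\end{table}

The closest later work is by Chen, Cohen, Doron, Khaskelberg and Ta-Shma
\cite{CCDKT26}. They turn any PRG with error $1/\poly(n)$, over any alphabet,
into an $\eps$-WPRG using
$O(\log(1/\eps)+\log w\cdot\log\log(\log w/\log n))$ further seed bits. This
bound does not contain the subtracted term of Theorem~\ref{thm:main}.
Theorem~\ref{thm:general} below implies both Theorem~\ref{thm:main} and the seed
length obtained by applying their reduction to the PRG of Chen and Ta-Shma
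\cite{CT25}. We do not reprove their reduction for an arbitrary base PRG, and our
comparison with \cite{CCDKT26} rests on its stated result, not on the details of
its proof.

\subsection{Technical Overview}

\paragraph{One reduction}
Cut a program into $t$ blocks of length $b$. Let $A_j$ be the transition matrix
of block $j$ on uniform input, and let $B_j$ be its transition matrix on the
output of a PRG. Consider
\[
\prod_{j=1}^t\big(B_j+z(A_j-B_j)\big)=\prod_{j=1}^t\big((1-z)B_j+zA_j\big).
\]
We want the value at $z=1$. The left side shows that the coefficients decay
geometrically, so little is lost by discarding the powers above $z^k$. The right
side shows that what remains is a combination of products with at most $k$
factors $A_j$. Each such product is a program that reads $b$ symbols in each of
at most $k$ blocks, and one PRG seed in every other block. Regarding a seed as one
symbol, we have reduced the length from $tb$ to $t+kb$.

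\paragraph{One choice of parameters}
Let $L\approx\log(n/\eps)$. We always take $t=b^3$ and
$k\approx\min\{b^2,L/\log n\}$, so a round turns length $b^4$ into $2b^3$. It
lengthens the symbols by
\[
O\!\left(\frac{\log b\,\log(nw)}{\max\{1,\log\log w-\log\log n\}}
\;+\;\log(nw)\;+\;L\,\frac{\log b}{b}\right)
\]
bits. The first term decreases geometrically from the first round onward. The
second is paid once per round. The third decreases geometrically from the last
round backward. Summing them gives the three terms of Theorem~\ref{thm:main}.

\paragraph{Sources of the ideas}
Shortening a program repeatedly by weighted reductions is the idea of Cheng and
Wu \cite{CW26}, who also bound the growth of the alphabet by a geometric series.
Discarding products of many small differences goes back to \cite{BCG20}. Our
coefficients are the classical ones of truncated inclusion--exclusion, and
similar ones occur in Smolyak's quadrature \cite{Smo63}. Lemma~\ref{lem:prg} is
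the generator of \cite{NZ96,Arm98}, reproved for completeness. Chen and Ta-Shma
\cite{CT25} observed that the extractors behind Lemma~\ref{lem:sampler} give an
additive dependence on the alphabet. What this paper adds is the use of
Lemma~\ref{lem:reduce} as the length reduction, together with a schedule under
which no other reduction is needed.

\section{Preliminaries.}

\subsection{Notation.}

Logarithms are to base $2$, all implied constants are absolute, and $\E f$ is the
mean of $f$ on uniform input. A program can be lengthened by appending layers
that ignore their input. Accordingly, whenever a map supplies more symbols than
are needed, the surplus at the end is dropped.

For a matrix $X$ put $\|X\|=\max_u\sum_v|X_{u,v}|$. This norm is
submultiplicative and equals $1$ on stochastic matrices.

\subsection{Averaging samplers.}

The following is the only result that we use without proof. See
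\cite[Section 2]{CW26b} for a statement that includes both resource bounds.

\begin{lemma}[{\cite{RVW00,Gol11}, \cite[Appendix B]{CL20}}]\label{lem:sampler}
For $s\ge1$ and $\alpha,\gamma\in(0,1/4]$ there is a map
$\Samp:\bits^r\times\bits^p\to\bits^s$ with
\[
r=s+O\big(\log\tfrac1{\alpha\gamma}\big),\qquad
p=O\big(\log\tfrac1\alpha+\log\log\tfrac1\gamma\big),
\]
such that every $\phi:\bits^s\to[0,1]$ satisfies
\[
\Pr_x\Big[\big|\E_y\,\phi(\Samp(x,y))-\E\phi\big|>\alpha\Big]\le\gamma .
\]
The map is computable in space linear, and time polynomial, in
$s+\log\frac1{\alpha\gamma}$.
\end{lemma}

\section{WPRG for standard ROBPs.}

We prove the theorem for every alphabet. Define
\[
\lambda=\log\max\Big\{2,\frac{\log w}{\log n}\Big\},\qquad
\mu=\log\max\Big\{2,\frac{\log w}{\log(n/\eps)}\Big\}.
\]
When $n\ge\log w\ge2$, we have
\begin{equation}\label{eq:order}
1\le\mu\le\lambda\le\log\log w\le\log n .
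\end{equation}

\begin{theorem}\label{thm:general}
Let $w\ge4$, $n\ge\log w$, $s\ge1$ and $\eps\in(0,1)$. Then $\B_{(n,s,w)}$ has an
explicit $\eps$-WPRG with weight $\poly(n/\eps)$ and seed length
\[
s+O\!\left(\frac{\log n\log(nw)}{\lambda}+\log w\cdot\log\frac{\lambda}{\mu}
+\log\frac1\eps\right).
\]
\end{theorem}

Theorem~\ref{thm:main} follows by taking $s=1$, because
$\lambda=\max\{1,\log\log w-\log\log n\}$ and
$\log(\lambda/\mu)\le\log\log\log w-\log\mu$.

\subsection{Length reduction from Taylor truncation.}

Fix integers $0\le k<t$ and a map $g:\bits^{s'}\to(\bits^s)^b$ with $s'\ge s$.
For $T\subseteq[t]$ with $|T|\le k$, define
\[
\Red_T:(\bits^{s'})^{t+kb}\to(\bits^s)^{tb}
\]
as follows. It reads its input from left to right and produces blocks
$j=1,\dots,t$, each of $b$ symbols.
\begin{itemize}
\item If $j\notin T$, it reads one symbol $x$ and outputs $g(x)$.
\item If $j\in T$, it reads $b$ symbols and outputs their $s$-bit prefixes.
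\end{itemize}
At most $t+kb$ symbols are read. We give $T$ the coefficient
\[
c_T=(-1)^{k-|T|}\binom{t-|T|-1}{k-|T|}.
\]

\begin{lemma}[Length reduction]\label{lem:reduce}
Suppose that $g$ is a $\delta$-PRG for $\B_{(b,s,w)}$ and $4t\delta\le1$. Then
for every $f\in\B_{(tb,s,w)}$, each $f\circ\Red_T$ lies in $\B_{(t+kb,s',w)}$,
and
\[
\Big|\E f-\sum_{|T|\le k}c_T\,\E[f\circ\Red_T]\Big|\le(4t\delta)^{k+1}.
\]
\end{lemma}

\begin{proof}
Each symbol read by $\Red_T$ determines the next segment of the input of $f$. So
$f\circ\Red_T$ is computed by a program that remembers only the current node of
$f$. This proves the first claim.

Let $A_j$ and $B_j$ be the stochastic transition matrices of the $j$th block of
$f$, on uniform input and on $g(x)$ for uniform $x$ respectively. Since $g$ fools
this block for every start node and every accept set, corresponding rows of $A_j$
and $B_j$ are within total variation distance $\delta$. Hence
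$\|A_j-B_j\|\le2\delta$.

Let $e$ and $a$ be the indicator vectors of the start node and the accept set of
$f$. With the factors in the order $j=1,\dots,t$, put
\[
P(z)=e^{\top}\prod_{j=1}^t\big(B_j+z(A_j-B_j)\big)\,a=\sum_{i=0}^tp_iz^i .
\]
Then $P(1)=\E f$ and $|p_i|\le\binom ti(2\delta)^i\le2^{-i}(4t\delta)^i$.
Therefore
\[
\Big|\E f-\sum_{i\le k}p_i\Big|\le\sum_{i>k}2^{-i}(4t\delta)^i\le(4t\delta)^{k+1}.
\]

It remains to identify $\sum_{i\le k}p_i$. Write each factor as $(1-z)B_j+zA_j$
and expand:
\[
P(z)=\sum_{T\subseteq[t]}z^{|T|}(1-z)^{t-|T|}F_T .
\]
Here $F_T=e^\top C_1\cdots C_t\,a$, with $C_j=A_j$ for $j\in T$ and $C_j=B_j$
otherwise. Sets with $|T|>k$ contribute nothing to $p_0,\dots,p_k$. If $|T|\le k$,
then $F_T=\E[f\circ\Red_T]$, because different blocks use independent symbols.
The coefficient of this $F_T$ in $\sum_{i\le k}p_i$ is
$\sum_{j=0}^{k-|T|}(-1)^j\binom{t-|T|}{j}$, which telescopes to $c_T$ by Pascal's
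rule.
\end{proof}

For $k=0$ the only term is $T=\emptyset$, with $c_\emptyset=1$. In that case the
lemma is the usual hybrid argument and introduces no weights.

\subsection{The PRG for one block.}

\begin{lemma}[after \cite{NZ96,Arm98,CT25}]\label{lem:prg}
For integers $2\le q\le b$ and $\delta\in(0,1)$, there is an explicit
$\delta$-PRG for $\B_{(b,s,w)}$ with seed length
\[
s+O\Big(\lceil\log_qb\rceil\cdot\big(\log w+q\log(b/\delta)\big)\Big).
\]
\end{lemma}

\begin{proof}
We first fool length $q$ with error $\beta=\delta/(4b^2)$. Take the sampler of
Lemma~\ref{lem:sampler} with $\alpha=\beta/(2q)$ and $\gamma=\beta/(2qw)$, and
set
\[
g(x,y_1,\dots,y_q)=\big(\Samp(x,y_1),\dots,\Samp(x,y_q)\big).
\]
Given a program of length $q$, let $\pi(v)$ be its acceptance probability from
node $v$ on uniform input. For each of the $qw$ nodes $v$ outside the last layer,
the function $z\mapsto\pi(v[z])$ has mean $\pi(v)$. For all but a $qw\gamma$
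fraction of the $x$, the sampler estimates all these means within $\alpha$. Fix
such an $x$. As the $y_j$ are independent, each step changes the expectation of
$\pi(\text{current node})$ by at most $\alpha$. So $g$ has error at most
$q\alpha+qw\gamma=\beta$. Its seed length is
\[
r+qp=s+O\big(\log w+q\log(q/\beta)+q\log\log w\big)
=s+O\big(\log w+q\log(b/\delta)\big),
\]
where we used $q\log\log w=q\log q+q\log\frac{\log w}{q}\le q\log q+\log w$.

Now let $h=\lceil\log_qb\rceil$ and pad a program of length $b$ to length $q^h$.
Apply Lemma~\ref{lem:reduce} $h$ times with $k=0$ and block length $q$, each time
using the above generator for the current alphabet. An application has at most
$q^{h-1}\le b$ blocks, so it adds at most $4b\beta$ to the error. It divides the
length by $q$ and adds $O(\log w+q\log(b/\delta))$ bits to the symbols. The last
program reads a single symbol, which we take as the seed. The total error is at
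most $4hb\beta\le\delta$. Each output symbol is computed from the seed by $h$
successive sampler calls, keeping only the latest result, so the generator is
explicit.
\end{proof}

\subsection{Combining the reductions.}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Set
\[
L=\lceil\log(n/\eps)\rceil,\qquad K=\lceil L/\log n\rceil,\qquad
Q=\lceil2^{\lambda}\rceil,\qquad M=\max\{2^{32},2^{\mu}\}.
\]
These satisfy $K\log n=O(L)$, $Q\log n=O(\log(nw))$ and $ML=O(L+\log w)$.

\medskip\noindent\textbf{Lengths.}
Start with $m_0=n$. As long as $m_i>M$, define round $i$ by
\[
b_i=\lceil m_i^{1/4}\rceil,\qquad t_i=b_i^3,\qquad
k_i=\min\{b_i^2,K\},\qquad m_{i+1}=2b_i^3 .
\]
Then $m_i\le t_ib_i$ and $1\le k_i<t_i$. Since $m_i>2^{32}$, we also have
\[
t_i+k_ib_i\le m_{i+1}\le16m_i^{3/4}\le m_i^{7/8}.
\]
Let $\ell$ be the first index with $m_\ell\le M$. The lengths strictly decrease,
so $\ell+1\le n$. We claim that
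\begin{equation}\label{eq:sums}
\sum_{i<\ell}\log m_i\le8\log n,\qquad
\ell+1=O\Big(\frac{\log n}{\lambda}+\log\frac\lambda\mu\Big),\qquad
\sum_{i<\ell}\frac{\log b_i}{b_i}=O(1).
\end{equation}
The first bound follows from $\log m_i\le(7/8)^i\log n$. For the second, if
$\ell\ge1$ then $\mu<\log m_{\ell-1}\le(7/8)^{\ell-1}\log n$. So in all cases
$\ell+1=O(1+\log\frac{\log n}{\mu})$. Now use
$\log\frac{\log n}{\mu}\le\frac{\log n}{\lambda}+\log\frac\lambda\mu$ and
\eqref{eq:order}. For the third, $(\log b_i)/b_i=O(m_i^{-1/8})$, and $m_i$ at
least halves in every round.

\medskip\noindent\textbf{Weights.}
Encode a set $T\subseteq[t_i]$ of size at most $k_i$ by its sorted list of
elements, padded with zeros to $K$ entries. Since $t_i<m_i$, this takes
$d_i=K\lceil\log m_i\rceil$ bits. The coefficient $c^{(i)}_T$ of $T$, for the
parameters $t_i$ and $k_i$, has absolute value at most $t_i^{k_i}\le2^{d_i}$.
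Thus
\begin{equation}\label{eq:mass}
\sum_{|T|\le k_i}|c^{(i)}_T|\le4^{d_i},\qquad\text{and}\qquad
D:=\sum_{i<\ell}d_i=O(K\log n)=O(L).
\end{equation}
None of these quantities depends on the errors of the block generators, which we
choose next.

\medskip\noindent\textbf{The generator.}
Let $\eta=2^{-L-2D}$, so that $\log(1/\eta)=O(L)$. Put $s_0=s$. For
$i=0,\dots,\ell$ take a generator $g_i$ from Lemma~\ref{lem:prg} as follows, and
call its seed length $s_{i+1}\ge s_i$.
\begin{itemize}
\item For $i<\ell$, it fools $\B_{(b_i,s_i,w)}$, with $q=q_i:=\min\{b_i,Q\}$. Its
error $\delta_i$ is $\eta^{1/k_i}/(4t_i)$, rounded down to a power of two.
\item For $i=\ell$, it fools $\B_{(m_\ell,s_\ell,w)}$, with $q=m_\ell$ and error
$\eta$.
\end{itemize}
For $i<\ell$, let $\Red^{(i)}_T$ be the maps of Lemma~\ref{lem:reduce} for
$g_i,t_i,k_i$. They reduce $\B_{(m_i,s_i,w)}$ to $\B_{(m_{i+1},s_{i+1},w)}$ with
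error at most $(4t_i\delta_i)^{k_i+1}\le\eta$.

The seed consists of $D$ bits encoding sets $T_0,\dots,T_{\ell-1}$, followed by a
string $x\in\bits^{s_{\ell+1}}$. Its output and weight are
\[
G=\Red^{(0)}_{T_0}\circ\cdots\circ\Red^{(\ell-1)}_{T_{\ell-1}}\big(g_\ell(x)\big),
\qquad
\sigma=2^D\prod_{i<\ell}c^{(i)}_{T_i}.
\]
A seed containing an invalid encoding gets weight $0$ and the all-zero output. We
have $|\sigma|\le4^D=\poly(n/\eps)$.

\medskip\noindent\textbf{Error.}
Fix $f\in\B_{(n,s,w)}$. For $0\le i\le\ell$ put
\[
H_i=\sum_{T_0,\dots,T_{i-1}}c^{(0)}_{T_0}\cdots c^{(i-1)}_{T_{i-1}}\;
\E\big[f\circ\Red^{(0)}_{T_0}\circ\cdots\circ\Red^{(i-1)}_{T_{i-1}}\big].
\]
Thus $H_0=\E f$. Let $H_{\ell+1}=\E[\sigma\cdot f(G)]$. The programs in $H_i$ lie
in $\B_{(m_i,s_i,w)}$, and by \eqref{eq:mass} the absolute values of their
coefficients sum to at most $4^D$. Passing from $H_i$ to $H_{i+1}$ replaces each
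expectation by an $\eta$-approximation. This approximation comes from
Lemma~\ref{lem:reduce} if $i<\ell$, and from $g_\ell$ if $i=\ell$. Hence
\[
|H_0-H_{\ell+1}|\le(\ell+1)\,4^D\eta\le n\,2^{-L}\le\eps .
\]

\medskip\noindent\textbf{Seed length.}
Let $i<\ell$. Since $L/K\le\log n$,
\[
\log(b_i/\delta_i)=O(\log n+L/k_i)=O(\log n+L/b_i^2).
\]
Multiply by $q_i$, using $q_i\le Q$ on the first term and $q_i\le b_i$ on the
second. This gives $q_i\log(b_i/\delta_i)=O(\log(nw)+L/b_i)$. Also
$\lceil\log_{q_i}b_i\rceil\le1+(\log b_i)/\lambda$. By Lemma~\ref{lem:prg},
\begin{align*}
s_{i+1}-s_i
&=O\Big(\Big(1+\frac{\log b_i}{\lambda}\Big)\Big(\log(nw)+\frac L{b_i}\Big)\Big)\\
&=O\Big(\frac{\log m_i\,\log(nw)}{\lambda}+\log(nw)+L\,\frac{\log b_i}{b_i}\Big).
\end{align*}
The last generator adds $s_{\ell+1}-s_\ell=O(\log w+ML)=O(\log w+L)$ bits.
Summing with \eqref{eq:sums} and \eqref{eq:mass}, the seed length is
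\[
D+s_{\ell+1}
=s+O\Big(\frac{\log n\log(nw)}{\lambda}+\log(nw)\log\frac\lambda\mu+L\Big).
\]
The middle term vanishes unless $w>n$, so its factor $\log(nw)$ may be replaced
by $\log w$. By \eqref{eq:order}, the first term absorbs
$L-\log(1/\eps)\le\log n+1$. This is the stated bound.

\medskip\noindent\textbf{Explicitness.}
Let $d$ be the seed length, padded if necessary so that $d\ge s+\log(nw/\eps)$.
The proof is unaffected if $K$, $Q$ and $M$ are overestimated by a constant
factor. So all parameters can be computed by integer arithmetic whenever they are
needed.

An output symbol of $\Red^{(i)}_{T_i}$ depends on just one input symbol, whose
position is found from $T_i$ by counting. To compute a symbol of $G$, first trace
these positions through rounds $0,\dots,\ell-1$. Storing them takes $O(\log n)$
bits by \eqref{eq:sums}. Then compute the required symbol of $g_\ell(x)$ and go
back through the rounds, keeping only the current symbol. Each step takes a
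prefix or evaluates one output symbol of some $g_i$. Finally, $\sigma$ is an
$O(L)$-bit integer, and its binomial factors are computed from
$\binom{u}{j+1}=\binom uj\frac{u-j}{j+1}$ with $O(L)$-bit arithmetic. All of this
takes space $O(d)$ and time $\poly(d,n)$.
\end{proof}

\end{document}
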